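# A short proof that Belief Propagation succeeds on replica symmetric random k-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan, Müller and Ravelomanana proved that Belief Propagation approximates the log-partition function of random $k$-SAT whenever the model is replica symmetric, provided that $k$ is large, $\beta\ge1$, and the average degree satisfies $d\le k2^k\log 2-10k^2$. We give a short, self-contained proof. It covers all $\beta>0$ and all $d\le k^22^k/1000$, for $k\ge50$. The new ingredient is a variance inequality which shows that the distributional Belief Propagation recursion has only one fixed point. This makes the second moment computation and the tail estimates of the original proof unnecessary.

## 1. Introduction

### The model

Let $\Phi_n$ be a random formula on variables $x_1,\dots,x_n$ with $\mathrm{Po}(dn/k)$ independent clauses. Each clause has $k$ distinct, uniformly chosen variables with independent uniform signs. Write $\partial a$ for the set of variables of a clause $a$, and $\partial x$ for the set of clauses containing $x$. Let $J_{ax}\in\{\pm1\}$ be the value of $x$ that satisfies $a$.

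Fix $0<\beta<\infty$ and put $c=1-e^{-\beta}$. For a formula $\Phi$ and an assignment $\sigma\in\{\pm1\}^n$ let
$$\psi_a(\sigma)=1-c\,\mathbf 1\{\sigma\text{ violates }a\},\qquad Z(\Phi)=\sum_\sigma\prod_a\psi_a(\sigma),\qquad \mu_\Phi(\sigma)=\frac{\prod_a\psi_a(\sigma)}{Z(\Phi)}.$$
The model is *replica symmetric* if
$$\lim_{n\to\infty}\mathbb E\big|\mu_{\Phi_n}(\sigma_1=\sigma_2=1)-\mu_{\Phi_n}(\sigma_1=1)\,\mu_{\Phi_n}(\sigma_2=1)\big|=0.\tag{RS}$$

The messages of Belief Propagation (BP) are probability distributions on $\{\pm1\}$. They are uniform at time $0$, and
$$\nu^{t+1}_{a\to x}(s)\propto\sum_{\substack{\sigma\in\{\pm1\}^{\partial a}\\ \sigma_x=s}}\psi_a(\sigma)\prod_{y\in\partial a\setminus x}\nu^t_{y\to a}(\sigma_y),\qquad \nu^{t+1}_{x\to a}(s)\propto\prod_{b\in\partial x\setminus a}\nu^{t+1}_{b\to x}(s).$$
After $t$ rounds, BP estimates $\log Z(\Phi_n)$ by the Bethe free energy
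$$\mathcal B_t=\sum_x\log\sum_{s}\prod_{a\in\partial x}\nu^t_{a\to x}(s)+\sum_a\log\!\!\sum_{\sigma\in\{\pm1\}^{\partial a}}\!\!\psi_a(\sigma)\prod_{x\in\partial a}\nu^t_{x\to a}(\sigma_x)-\sum_a\sum_{x\in\partial a}\log\sum_s\nu^t_{a\to x}(s)\nu^t_{x\to a}(s).$$

### Previous results

**Theorem A** (Coja-Oghlan, Müller and Ravelomanana [7, Theorem 1.1]). *There is $k_0$ such that for $k\ge k_0$, $\beta\ge1$ and $d\le k2^k\log2-10k^2$, condition (RS) implies*
$$\lim_{t\to\infty}\limsup_{n\to\infty}\frac1n\,\mathbb E\big|\mathcal B_t-\log Z(\Phi_n)\big|=0.\tag{1}$$

To our knowledge, the proof in [7] is the only one so far. It has three parts.

1. A truncated second moment computation shows that most marginals of $\mu_{\Phi_n}$ lie within $2^{-k/10}$ of $1/2$ ("slim tails").
2. Tail estimates adapted from Ding, Sly and Sun [9], with a further bootstrapping argument, show that the distributional BP recursion converges from slim-tailed initial laws.
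3. A coupling argument and the general Bethe formula of Coja-Oghlan and Perkins [8] then give (1).

The first part serves to rule out fixed points of the recursion that lack slim tails. Uniqueness of the fixed point without a tail condition was known at high temperature or low density (Talagrand [14], Panchenko [12], Biswas, Chen and Sen [5]). For all $\beta$ it was known for $d\le(2+o(1))\log k$ (Montanari and Shah [11]; see [6] for $\beta=\infty$). Recently Panchenko [13] proved the general Mézard–Parisi variational formula for the free energy. We use none of these results.

### What is new

We first recall the recursion, which goes back to Monasson and Zecchina [10]. Let $\mathcal P$ be the set of probability measures on $[0,1]$ that are invariant under $\eta\mapsto1-\eta$. It is compact in the weak topology, which is metrised by the Wasserstein distance $W_1$.

Given $\rho\in\mathcal P$, take independent $\gamma\sim\mathrm{Po}(d)$, uniform signs $J_i$, and $\eta_{ij}\sim\rho$. Put
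$$Q_\pm=\prod_{i\le\gamma:\ J_i=\mp1}\Big(1-c\prod_{j=1}^{k-1}\eta_{ij}\Big)\in[e^{-\beta\gamma},1],\tag{2}$$
and define
$$R\rho=\operatorname{Law}\Big(\frac{Q_+}{Q_++Q_-}\Big),\qquad F(\rho)=\mathbb E\log(Q_++Q_-)-\frac{d(k-1)}k\,\mathbb E\log\Big(1-c\prod_{j=1}^k\eta_{1j}\Big).$$
Given $\gamma$ and the signs, the expressions here are continuous functions of finitely many $\eta_{ij}\in[0,1]$. By dominated convergence, $R:\mathcal P\to\mathcal P$ and $F:\mathcal P\to\mathbb R$ are continuous.

**Theorem 1.** *Let $k\ge50$, $0<d\le k^22^k/1000$ and $0<\beta<\infty$.*

*(a) $R$ has exactly one fixed point $\rho_*\in\mathcal P$, and $\rho_t:=R^t\delta_{1/2}\to\rho_*$.*

*(b) If (RS) holds, then $n^{-1}\log Z(\Phi_n)\to F(\rho_*)$ in $L^2$.*

*(c) For each $t\ge1$, $n^{-1}\mathcal B_t$ converges in $L^2$ to a constant $b_t$, and $b_t\to F(\rho_*)$ as $t\to\infty$.*

By (b) and (c), condition (RS) implies (1). Since $k\log 2\le k^2/1000$ for $k\ge700$, **Theorem A follows with $k_0=700$**. For such $k$, Theorem 1 covers the whole satisfiable regime, and it removes the restriction $\beta\ge1$.

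The new step is the variance inequality behind (a), Lemma 3. The idea is as follows. A clause pushes a variable hard only if its other $k-1$ literals all lean towards false, which has probability at most $2^{1-k}$. The push is then roughly the *smallest* of their $k-1$ log-odds. Each log-odds is a difference of two i.i.d. variables, so its law must have mass near zero. This makes the smallest of $k-1$ samples only $O(1/k)$ times the standard deviation. One step of the recursion therefore multiplies a large variance by $O(d2^{-k}k^{-2})$, which is $O(1/k)$ at the satisfiability threshold.

The remaining steps are short versions of known arguments. We credit them where they occur and prove them here. We quote only textbook facts, such as the Efron–Stein inequality and the Galton–Watson local limit of a sparse random formula.

## 2. The fixed point is unique: proof of (a)

Let $\varphi(h)=1/(1+e^{-h})$. If $\eta\sim\rho$ takes values in $(0,1)$, we call $h=\varphi^{-1}(\eta)$ the *field* of $\rho$ and put $v(\rho)=\mathbb Eh^2$. Let $\mathcal D\subset\mathcal P$ consist of those $\rho$ whose field is distributed as a difference of two i.i.d. square-integrable variables. Clearly $\delta_{1/2}\in\mathcal D$.

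For $\mathbf h\in\mathbb R^{k-1}$ let
$$p(\mathbf h)=\prod_{j=1}^{k-1}\varphi(h_j),\qquad u(\mathbf h)=-\log\big(1-c\,p(\mathbf h)\big).$$
For any $\rho\in\mathcal P$, the field of $R\rho$ is
$$\log Q_+-\log Q_-=\sum_{i\le\gamma}J_iU_i,\qquad U_i=-\log\Big(1-c\prod_{j=1}^{k-1}\eta_{ij}\Big)\in[0,\beta].$$
By Poisson thinning, $Q_+$ and $Q_-$ are i.i.d. Hence $R(\mathcal P)\subset\mathcal D$. If $\rho\in\mathcal D$, then $U_i=u(\mathbf h_i)$, where the coordinates of the $\mathbf h_i$ are independent fields of $\rho$.

For any i.i.d. square-integrable $V_i$ that are independent of $\gamma$ and the signs, the cross terms cancel, so
$$\mathbb E\Big(\sum_{i\le\gamma}J_iV_i\Big)^2=d\,\mathbb EV_1^2.\tag{3}$$

We need two bounds on the gradient of $u$:
$$0\le\partial_ju\le p,\qquad\qquad\sum_j\partial_ju\le\sqrt p.\tag{4}$$
To see them, note that
$$\partial_ju=\frac{cp\,(1-\varphi(h_j))}{1-cp}\le\frac{p\,(1-\varphi(h_j))}{1-p}.$$
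The first bound follows from $p\le\varphi(h_j)$. For the second, use $1-\varphi\le-\log\varphi$ and write $p=e^{-2z}$. This gives
$$\sum_j\partial_ju\le\frac{p\log(1/p)}{1-p}=\sqrt p\,\frac z{\sinh z}\le\sqrt p.$$

The next lemma is a standard pigeonhole argument; compare Alon and Yuster [3].

**Lemma 2.** *Let $S,S'$ be i.i.d. and square-integrable, and let $\tau>0$ satisfy $\mathbb E(S-S')^2\le\tau^2$. Then for all $y>0$,*
$$\mathbb P(|S-S'|>y)\le\frac{6\tau}{6\tau+y}.$$

*Proof.* For $y>2\tau$, Markov's inequality gives the bound $\tau/y\le6\tau/(6\tau+y)$.

Let $y\le2\tau$. Since $\operatorname{Var}S\le\tau^2/2$, we have $\mathbb P(|S-\mathbb ES|<2\tau)\ge7/8$. Cover $(\mathbb ES-2\tau,\mathbb ES+2\tau)$ by $N\le4\tau/y+1$ disjoint half-open intervals $I_i$ of length $y$. By Cauchy–Schwarz,
$$\mathbb P(|S-S'|\le y)\ge\sum_i\mathbb P(S\in I_i)^2\ge\frac{(7/8)^2}N\ge\frac34\cdot\frac y{4\tau+y}\ge\frac y{6\tau+y}.\qquad\square$$

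**Lemma 3** (variance inequality). *If $\rho\in\mathcal D$, then $v(R\rho)\le(v(\rho)+4)/3$.*

*Proof.* Let $h$ be the field of $\rho$, and let $L$ be an independent logistic variable, that is, $\mathbb P(L<z)=\varphi(z)$. Recall that $\mathbb EL^2=\pi^2/3<4$ and that $L$ is distributed as $\log E-\log E'$ for independent standard exponentials $E,E'$. Thus $h-L$ is again a difference of two i.i.d. variables, and in particular it is symmetric. Lemma 2 with $\tau^2=v(\rho)+4$ gives, for $y>0$,
$$\mathbb E\varphi(h-y)=\mathbb P(h-L>y)\le\frac12\cdot\frac{6\tau}{6\tau+y}.$$

Let $\mathbf h$ consist of $k-1$ independent copies of $h$, and let $\mathbf 1=(1,\dots,1)$. Since $u(\mathbf h-y\mathbf 1)\to0$ as $y\to\infty$, the second bound in (4) yields
$$u(\mathbf h)\le\int_0^\infty\sqrt{p(\mathbf h-y\mathbf 1)}\,\mathrm dy.$$
By Minkowski's inequality and independence,
$$\|u(\mathbf h)\|_2\le\int_0^\infty\big(\mathbb E\varphi(h-y)\big)^{\frac{k-1}2}\mathrm dy\le2^{-\frac{k-1}2}\int_0^\infty\Big(1+\frac y{6\tau}\Big)^{-\frac{k-1}2}\mathrm dy=2^{-\frac{k-1}2}\,\frac{12\tau}{k-3}.$$
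Therefore, by (3),
$$v(R\rho)=d\,\|u(\mathbf h)\|_2^2\le\frac{288\,d}{2^k(k-3)^2}\,\tau^2\le0.288\Big(\frac{50}{47}\Big)^2\tau^2\le\frac{\tau^2}3.\qquad\square$$

Once the variance is bounded, contraction is easy. As in [1, 7, 9], it comes from the cancellation of signs. For $\rho,\rho'\in\mathcal D$, let $\operatorname{dist}(\rho,\rho')=\inf\|h-h'\|_2$, where the infimum runs over couplings of their fields. This is the $2$-Wasserstein distance between the laws of the fields.

**Lemma 4.** *If $\rho,\rho'\in\mathcal D$ and $v(\rho),v(\rho')\le2$, then $\operatorname{dist}(R\rho,R\rho')\le\frac14\operatorname{dist}(\rho,\rho')$.*

*Proof.* Let $(h,h')$ be a coupling of the fields, and let $(h_j,h'_j)$ be independent copies of it. Since $\mathbb E\varphi(h)=1/2$ and $|\varphi(h)-1/2|\le|h|/4$, we have
$$\mathbb E\varphi(h)^2\le\frac14+\frac{v(\rho)}{16}\le\frac38,$$
and likewise for $h'$. Change one coordinate at a time and use the first bound in (4):
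$$|u(\mathbf h)-u(\mathbf h')|\le\sum_{j=1}^{k-1}|h_j-h'_j|\prod_{i<j}\varphi(h'_i)\prod_{i>j}\varphi(h_i).$$
The factors in each summand are independent, so
$$\|u(\mathbf h)-u(\mathbf h')\|_2\le k\,(3/8)^{(k-2)/2}\,\|h-h'\|_2.$$

Now build the fields of $R\rho$ and $R\rho'$ from the same $\gamma$ and the same signs, and apply (3) to $V_i=u(\mathbf h_i)-u(\mathbf h_i')$. We obtain $\operatorname{dist}(R\rho,R\rho')^2\le\kappa\operatorname{dist}(\rho,\rho')^2$, where
$$\kappa=d\,k^2\Big(\frac38\Big)^{k-2}\le\frac{k^4}{100}\Big(\frac34\Big)^k\le\frac1{16}.$$
The last step holds because $k^4(3/4)^k$ decreases for $k\ge50$ and $(3/4)^{50}<10^{-6}$. $\square$

*Proof of Theorem 1(a).* By Lemma 3 and induction, $v(\rho_t)\le2$ for all $t$. By Lemma 4, the laws of the fields of $\rho_t$ form a Cauchy sequence in the complete $2$-Wasserstein space. So $\rho_t$ converges weakly to some $\rho_*$, and $R\rho_*=\rho_*$ by continuity.

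Every fixed point $\rho$ lies in $R(\mathcal P)\subset\mathcal D$. Hence $v(\rho)$ is finite and satisfies $v(\rho)\le(v(\rho)+4)/3$, which means $v(\rho)\le2$. By Lemma 4, any two fixed points coincide. $\square$

## 3. The partition function: proof of (b)

We show that under (RS) the empirical law of the marginals is nearly a fixed point of $R$, and therefore close to $\rho_*$. This is the cavity method; compare [8, 12, 14].

### Decorrelation

Fix a formula $\Psi$ on $n$ variables. Write $\langle\cdot\rangle$ and $\operatorname{Cov}$ for mean and covariance under $\mu_\Psi$. For each of the $2n$ literals $\ell$, let $\xi_\ell(\sigma)$ be the indicator that $\ell$ is false. Put
$$\rho_\Psi=\frac1{2n}\sum_\ell\delta_{\langle\xi_\ell\rangle}\in\mathcal P,\qquad\Delta_\Psi=\Big(\frac1{(2n)^2}\sum_{\ell,\ell'}|\operatorname{Cov}(\xi_\ell,\xi_{\ell'})|\Big)^{1/2}.$$
Negating a literal changes only the sign of a covariance, and pairs of literals on the same variable contribute at most $1/n$ to $\Delta_\Psi^2$. So (RS) and the symmetry between variables give $\mathbb E\Delta_{\Phi_n}^2\to0$.

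Qualitative versions of the next lemma appear in [4, 8].

**Lemma 5.** *(i) If $f:\{\pm1\}^n\to[\varepsilon,1]$ with $\varepsilon>0$, then*
$$\frac1{2n}\sum_\ell\Big|\frac{\langle f\xi_\ell\rangle}{\langle f\rangle}-\langle\xi_\ell\rangle\Big|\le\frac{\Delta_\Psi}\varepsilon.$$

*(ii) If $\ell_1,\dots,\ell_r$ are independent uniform literals, then*
$$\mathbb E\big|\langle\xi_{\ell_1}\cdots\xi_{\ell_r}\rangle-\langle\xi_{\ell_1}\rangle\cdots\langle\xi_{\ell_r}\rangle\big|\le r\Delta_\Psi.$$

*Proof.* Let $f$ take values in $[0,1]$. Let $s_\ell$ be the sign of $\operatorname{Cov}(f,\xi_\ell)$, and put $A=\frac1{2n}\sum_\ell s_\ell\xi_\ell$. The variance of $A$ is at most $\Delta_\Psi^2$. By Cauchy–Schwarz,
$$\frac1{2n}\sum_\ell|\operatorname{Cov}(f,\xi_\ell)|=\operatorname{Cov}(f,A)\le\Delta_\Psi.$$
Dividing by $\langle f\rangle$ gives (i). Taking $f=\xi_{\ell_1}\cdots\xi_{\ell_{r-1}}$ gives (ii) by induction on $r$. $\square$

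### Adding a variable

Assume (RS). We use the Aizenman–Sims–Starr coupling [2], in the form used in [1, 6]. Take the following objects, all independent:

- a random formula $\Psi=\Psi_n$ on $x_1,\dots,x_n$ with $\mathrm{Po}(d(n+1-k)/k)$ clauses;
- $\gamma\sim\mathrm{Po}(d)$, $\gamma'\sim\mathrm{Po}(d(k-1)/k)$ and uniform signs $J_i$;
- uniform literals $\ell_{ij}$ on $x_1,\dots,x_n$.

Obtain $\Phi_{n+1}$ from $\Psi$ by adding the variable $x_{n+1}$ and the clauses $J_ix_{n+1}\vee\ell_{i1}\vee\dots\vee\ell_{i,k-1}$ for $i\le\gamma$. Obtain $\Phi_n$ from $\Psi$ by adding the clauses $\ell_{i1}\vee\dots\vee\ell_{ik}$ for $i\le\gamma'$. If an added clause repeats a variable, replace it by a fresh clause of the same form conditioned to have no repetition. This exceptional event has probability $O(1/n)$. By Poisson thinning, both formulas have the correct laws.

On the event $\gamma'=0$, which is independent of $\Psi$, we have $\Phi_n=\Psi$. Therefore
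$$\mathbb E\Delta_\Psi^2\le e^{d}\,\mathbb E\Delta_{\Phi_n}^2\to0.$$

Put $\eta_{ij}=\langle\xi_{\ell_{ij}}\rangle$. Given $\Psi$, these are i.i.d. with law $\rho_\Psi$. Define $Q_\pm$ by (2), and let
$$Q_0=\prod_{i\le\gamma'}\Big(1-c\prod_{j=1}^k\eta_{ij}\Big).$$
Let $\hat Q_+,\hat Q_-,\hat Q_0$ be the functions of $\sigma$ obtained by replacing each $\eta_{ij}$ with $\xi_{\ell_{ij}}(\sigma)$. Outside the exceptional event,
$$\frac{Z(\Phi_{n+1})}{Z(\Psi)}=\langle\hat Q_++\hat Q_-\rangle,\qquad\frac{Z(\Phi_n)}{Z(\Psi)}=\langle\hat Q_0\rangle,\qquad\mu_{\Phi_{n+1}}(\sigma_{n+1}=1)=\frac{\langle\hat Q_+\rangle}{\langle\hat Q_++\hat Q_-\rangle}.$$

Write $X\approx X'$ if $X-X'\to0$ in probability. Condition on $\gamma$, $\gamma'$ and the signs, whose law does not depend on $n$. Each of $Q_+,Q_-,Q_0$ is then a fixed multilinear polynomial in the $\eta_{ij}$. Applying Lemma 5(ii) to each monomial gives $\langle\hat Q_\pm\rangle\approx Q_\pm$ and $\langle\hat Q_0\rangle\approx Q_0$. All these quantities lie in $[e^{-\beta(\gamma+\gamma')},1]$. It follows that
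$$\log\frac{Z(\Phi_{n+1})}{Z(\Phi_n)}\approx\log\frac{Q_++Q_-}{Q_0}\tag{5}$$
and
$$\theta:=\mu_{\Phi_{n+1}}(\sigma_{n+1}=1)\approx\frac{Q_+}{Q_++Q_-}.\tag{6}$$
Both sides of (5) are bounded in absolute value by $\log2+\beta(\gamma+\gamma')$, so we may take expectations:
$$\mathbb E\log Z(\Phi_{n+1})-\mathbb E\log Z(\Phi_n)=\mathbb EF(\rho_\Psi)+o(1).\tag{7}$$

Finally, put $\rho^+=\rho_{\Phi_{n+1}}$. Outside the exceptional event, the law of $(\sigma_1,\dots,\sigma_n)$ under $\mu_{\Phi_{n+1}}$ is $\mu_\Psi$ reweighted by $f=(\hat Q_++\hat Q_-)/2\in[e^{-\beta\gamma},1]$. Lemma 5(i) then gives $W_1(\rho^+,\rho_\Psi)\le e^{\beta\gamma}\Delta_\Psi+1/(n+1)$. Hence
$$W_1(\rho^+,\rho_\Psi)\approx0.\tag{8}$$

### The empirical law converges

**Lemma 6.** *Under (RS), $\rho_\Psi\to\rho_*$ in probability.*

*Proof.* Fix an integer $r\ge1$ and let $g(\eta)=(2\eta-1)^{2r}$. Write $\rho(g)=\int g\,\mathrm d\rho$, and set
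$$G_r(\rho)=\rho(g)-(R\rho)(g).$$
This function is bounded by $1$ and uniformly continuous on the compact space $\mathcal P$.

Since $g(\eta)=g(1-\eta)$, the number $\rho^+(g)$ is the average of $g(\mu_{\Phi_{n+1}}(\sigma_i=1))$ over $i\le n+1$. Relabelling the variables changes neither $\rho^+$ nor the law of $\Phi_{n+1}$. Therefore
$$\mathbb E\big[G_r(\rho^+)\,\rho^+(g)\big]=\mathbb E\big[G_r(\rho^+)\,g(\theta)\big].$$
By (8), the left side is $\mathbb E[G_r(\rho_\Psi)\,\rho_\Psi(g)]+o(1)$. By (6), (8) and conditioning on $\Psi$, the right side is
$$\mathbb E\Big[G_r(\rho_\Psi)\,g\Big(\frac{Q_+}{Q_++Q_-}\Big)\Big]+o(1)=\mathbb E\big[G_r(\rho_\Psi)\,(R\rho_\Psi)(g)\big]+o(1).$$
Subtracting, we get $\mathbb E\,G_r(\rho_\Psi)^2\to0$.

Thus the continuous function $H=\sum_{r\ge1}2^{-r}G_r^2$ satisfies $\mathbb EH(\rho_\Psi)\to0$. A measure in $\mathcal P$ is determined by the even moments of $2\eta-1$, because the odd ones vanish. So $H(\rho)=0$ only if $\rho=R\rho$, and by Theorem 1(a) this means $\rho=\rho_*$. By compactness, $H$ is bounded away from zero outside any open neighbourhood of $\rho_*$. Markov's inequality completes the proof. $\square$

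*Proof of Theorem 1(b).* The function $F$ is bounded and continuous. By Lemma 6, the increments in (7) therefore tend to $F(\rho_*)$. Summing them gives $n^{-1}\mathbb E\log Z(\Phi_n)\to F(\rho_*)$.

Let $m$ be the number of clauses. Adding or replacing one clause changes $\log Z$ by at most $\beta$. Hence $\mathbb E[\log Z\mid m]$ is $\beta$-Lipschitz in $m$, and the Efron–Stein inequality gives $\operatorname{Var}(\log Z\mid m)\le\beta^2m$. So $\operatorname{Var}\log Z(\Phi_n)\le2\beta^2dn/k=o(n^2)$. $\square$

## 4. The output of Belief Propagation: proof of (c)

Fix $t\ge1$, and write $\eta^t_{x\to a}=\nu^t_{x\to a}(-J_{ax})$. Up to normalisation, $\nu^t_{a\to x}$ gives weight $1$ to $J_{ax}$ and weight
$$w_{a\to x}=1-c\prod_{y\in\partial a\setminus x}\eta^{t-1}_{y\to a}$$
to $-J_{ax}$. The normalising constants cancel between the first and third sums in $\mathcal B_t$. Sharing each clause term equally among its $k$ variables, we get $\mathcal B_t=\sum_xY_x$, where
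$$Y_x=\log\sum_{s=\pm1}\prod_{\substack{a\in\partial x\\ J_{ax}=-s}}w_{a\to x}+\sum_{a\in\partial x}\bigg[\frac1k\log\Big(1-c\prod_{y\in\partial a}\eta^t_{y\to a}\Big)-\log\Big(1-c\,\eta^t_{x\to a}\prod_{y\in\partial a\setminus x}\eta^{t-1}_{y\to a}\Big)\bigg].$$
The term $Y_x$ depends only on the ball of radius $2t+2$ around $x$ in the signed clause–variable graph. Also $|Y_x|\le\log2+3\beta|\partial x|$ and $|\partial x|\sim\mathrm{Po}(d)$, so every moment of $Y_x$ is bounded uniformly in $n$.

Let $T$ be the Galton–Watson tree, rooted at a variable $o$, in which each variable has $\mathrm{Po}(d)$ child clauses, each clause has $k-1$ child variables, and all signs are independent and uniform. By the standard breadth-first exploration, the balls of any fixed radius around $x_1$ and $x_2$ converge jointly, in total variation, to the corresponding balls in two independent copies of $T$.

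Let $b_t=\mathbb EY_o$, computed on $T$. By the moment bounds, $\mathbb E[(Y_{x_1}-b_t)(Y_{x_2}-b_t)]\to0$. Therefore
$$\mathbb E\Big(\frac{\mathcal B_t}n-b_t\Big)^2=\frac1n\,\mathbb E(Y_{x_1}-b_t)^2+\frac{n-1}n\,\mathbb E\big[(Y_{x_1}-b_t)(Y_{x_2}-b_t)\big]\to0.$$

It remains to compute $b_t$. On $T$, the messages sent upwards from disjoint subtrees are independent, and their update is the one that defines $R$. By induction on $t$ and the symmetry of $\rho_t$, the message $\eta^t_{y\to a}$ from a variable to its parent has law $\rho_t$.

For the sum over $a\in\partial o$, use the Poisson identity $\mathbb E[\gamma f(\gamma-1)]=d\,\mathbb Ef(\gamma)$. It shows that the expected sum is $d$ times the expectation of a single term in which $o$ has $\mathrm{Po}(d)$ clauses other than $a$. In that term $\eta^t_{o\to a}$ also has law $\rho_t$, and it is independent of the messages from the children of $a$. Thus
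$$b_t=\mathbb E\log(Q_++Q_-)+\frac dk\,\mathbb E\log(1-c\,\eta_1\eta_2\cdots\eta_k)-d\,\mathbb E\log(1-c\,\eta_1\eta_2'\cdots\eta_k'),$$
where $Q_\pm$ are built from $\rho_{t-1}$ as in (2), and the variables $\eta_j\sim\rho_t$ and $\eta'_j\sim\rho_{t-1}$ are independent.

By Theorem 1(a), both $\rho_t$ and $\rho_{t-1}$ tend to $\rho_*$. Each of the three terms is continuous in these laws, so $b_t\to F(\rho_*)$. This completes the proof of Theorem 1, and hence of Theorem A. $\square$

**Remark.** The paper [7] also proves that (RS) fails just below the satisfiability threshold when $\beta$ is large. It does so by comparing two bounds. One is an interpolation upper bound, which we have not reproved. The other states that (RS) would force $\lim n^{-1}\mathbb E\log Z(\Phi_n)\ge F(\rho_*)$ at those densities (Proposition 2.7 of the arXiv version). Its proof in [7] uses the satisfiability threshold theorem of [9] and expansion arguments in the planted model. That bound is a special case of Theorem 1(b).
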